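# Unboundedly many positive solutions of supercritical Lane–Emden and Hénon problems in a fixed domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain with a hole, either axially symmetric or of double revolution. Let $a>0$ have the same symmetry. We prove that for every large $p$ the Dirichlet problem for $-\Delta u=a u^p$ has at least $c\sqrt p$ pairwise non-congruent positive solutions. No monotonicity of $\Omega$ or $a$ is assumed. In particular, the number of nonradial positive solutions in any fixed annulus tends to infinity with $p$. The same bound holds for the Hénon equation in the ball when $\alpha/p$ stays in a compact subset of $(\frac{N-2}2,\infty)$, and the slope $\frac{N-2}{2}$ is optimal.

## 1. Introduction

We study
$$-\Delta u=a(X)u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}$$
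in a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\geq 3$. The exponent called $p$ in [CM] is our $p+1$.

### Known results

Cowan and Moameni [CM, Theorems 4.1, 5.1, 8.1] work in even dimension $N=2n$, with cones of $O(n)\times O(n)$-invariant functions that are monotone in an angle. They obtain:

* one solution in annular domains whose boundary and coefficient satisfy evenness and monotonicity conditions, for $p+1<\frac{2N+4}{N-2}$;
* one solution for every $p>1$ in a round annulus with an angularly monotone coefficient, which is nonradial if $a$ is radial and $p$ exceeds an explicit threshold;
* one nonradial solution of the Hénon problem ($a=|X|^\alpha$ in the unit ball) for $1+\frac{16(N+2)}{(N-2)^2}<p<p_\alpha:=\frac{N+2+2\alpha}{N-2}$.

Their multiplicity result, for thin annuli, gives a number of solutions depending only on $N$. Boscaggin, Colasuonno, Noris and Weth [BCNW] use an axially symmetric cone to find a nonradial solution in annuli of every dimension $N\ge3$, for the operator $-\Delta+1$.

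In a fixed annulus, nonradial solutions bifurcate at a sequence of exponents $p_j\to\infty$ [GGPS]. The known global properties of these branches [G] do not give many solutions at a prescribed $p$. Byeon, Kim and Pistoia [BKP] obtain arbitrarily many solutions for a fixed supercritical $p$ in the annuli $\{R<|X|<R+1\}$ as $R\to\infty$, so their domain varies.

For the Hénon problem, Du [D] enlarged the symmetry-breaking region of [CM] in even dimensions. Gladiali and Grossi [GG] found a nonradial solution for all $N\geq3$, $\alpha>2$ and $p$ near $p_\alpha$. Badiale and Serra [BS] treat a bounded range of $p$, and Wei and Yan [WYa] obtain infinitely many solutions at $p=\frac{N+2}{N-2}$.

To my knowledge, no lower bound tending to infinity with $p$ was known for the number of non-congruent solutions in a fixed annulus with $N\geq 3$. In general annular domains of double revolution, I know of no earlier result giving even one solution for large $p$.

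### New results

Let $\Gamma$ be one of the following groups:

* $O(m)\times O(n)$ with $m+n=N$ and $m,n\ge2$;
* $O(N-1)$ acting on the first $N-1$ variables, in which case we put $m=N-1$, $n=1$.

Up to a permutation of coordinates, every domain of double revolution is invariant under such a group.

**Theorem 1.** *Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded $\Gamma$-invariant domain such that $\mathbb R^N\setminus\overline\Omega$ has a bounded component. Let $a\in C^1(\overline\Omega)$ be positive and $\Gamma$-invariant. There are $\delta,p_0,C>0$ such that, for every $p\ge p_0$ and every integer $1\le k\le\delta\sqrt p$, problem (P) has a $\Gamma$-invariant solution $u_{p,k}\in C^2(\overline\Omega)$ with these properties.*

1. *$u_{p,k}\le Cp^{-1/2}$ outside $k$ disjoint tubes around $(N-2)$-dimensional $\Gamma$-orbits. The tubes have width at most $C/p$ and lie within distance $C/p$ of $\partial\Omega$. In each tube, $\sup u_{p,k}>1/2$.*
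2. *For some $E_p>0$ independent of $k$,*
$$\Big|\int_\Omega|\nabla u_{p,k}|^2-kE_p\Big|\le \frac{E_p}4 .$$

*Thus these $\lfloor\delta\sqrt p\rfloor$ solutions have different energies and are pairwise non-congruent. If $\Omega$ is an annulus centred at $0$, all of them are nonradial.*

**Theorem 2.** *Let $N\ge3$, let $\Omega$ be the unit ball, and let $\frac{N-2}2<\beta_0\le\beta_1<\infty$. For each $\Gamma$, the conclusions of Theorem 1 hold for $a=|X|^\alpha$, with $\delta,p_0,C$ uniform in $\beta_0p\le\alpha\le\beta_1p$. All the solutions are nonradial.*

For large exponents, these theorems replace the single solution of [CM, Theorems 4.1 and 5.1] by $\lfloor\delta\sqrt p\rfloor$ solutions. Theorem 1 also removes the conditions that $N$ be even, that $m=n$, that the annulus be round, and all evenness and monotonicity assumptions.

The hole cannot be omitted, by Pohozaev's identity. It cannot be replaced by non-contractibility either, by Passaseo's toroidal examples [Pa]. The slope $\frac{N-2}2$ cannot be lowered, since the Hénon problem has no solution for $p\ge p_\alpha$.

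The results are asymptotic. The threshold $p_0$ is not explicit, so they do not supersede the cited results for moderate $p$. I do not claim that the rate $\sqrt p$ is optimal.

### Method and credits

We build a chain of $k$ planar spikes in the orbit space, at distance of order $1/p$ from the boundary.

For planar spikes with large exponent see [AG, EMP], and [WYe, Z] for anisotropic operators. Concentration near the boundary caused by the orbit volume appears in [WYZ, ACP]. Clustering near an orbit of maximal volume appears in [BKP]. We locate the spikes by local Pohozaev identities, as in [PWY], and use the fixed-point argument for variational inequalities of [HS].

Two ingredients allow $k$ to grow with $p$. An exact radial profile gives exponentially small errors, while the inverse of the linearized operator has norm $O(p)$ uniformly in $k$. A discrete pressure estimate then solves the reduced equations with no nondegeneracy assumption on the domain. Only standard elliptic, ODE and conformal mapping theory is used without proof.

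## 2. A common setting

Write $X=(X',X'')\in\mathbb R^m\times\mathbb R^n$ and $s=|X'|$. If $n\ge2$, put $t=|X''|$ and $\Pi=\{s>0,t>0\}$. If $n=1$, put $t=X_N$ and $\Pi=\{s>0\}$.

The orbit over $(s,t)\in\Pi$ has volume $\omega=c_\Gamma s^{m-1}t^{n-1}$. For invariant functions, $dX=\omega\,ds\,dt$ and $\Delta_Xu=\omega^{-1}\operatorname{div}(\omega\nabla u)$. Let $D\subset\Pi$ be the set corresponding to $\Omega$.

A *boundary chart* is a smooth conformal embedding $\Phi:\overline Q\to\Pi$, where
$$Q=(x_--r_0,x_++r_0)\times(0,r_0),$$
which maps the bottom side into $\partial D$ and the rest of $\overline Q$ into $D$. We write $\omega,u$ for $\omega\circ\Phi,u\circ\Phi$. For $E\subset Q$, let $\widehat E\subset\Omega$ be the union of the orbits over $\Phi(E)$.

By conformal invariance, $\int_{\widehat Q}|\nabla u|^2dX=\int_Q\omega|\nabla u|^2dx$, and (P) reads
$$-\operatorname{div}(\omega\nabla u)=\omega Ku^p\quad\text{in }Q,\qquad K=|\Phi'|^2\,a\circ\Phi .$$

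We allow $a$ to depend on $p$, and assume the following for a fixed boundary chart.

**(H1)** $a\in C^1(\overline\Omega)$ is invariant and $0\le a\le C_0$. Moreover $K=K_0(x)e^{-\beta px_2}$, where $K_0\in C^1(\overline Q)$ is fixed and positive, and $0\le\beta_0\le\beta\le\beta_1$.

**(H2)** $\partial_2\log\omega+2\beta_0>0$ on $I=[x_-,x_+]\times\{0\}$. The function $b(x_1)=\partial_1\log\omega(x_1,0)$ satisfies $b(x_-)>0>b(x_+)$.

**Proposition 3.** *Under (H1) and (H2), solutions with properties 1 and 2 exist for all $p\ge p_0$ and $1\le k\le\delta\sqrt p$, with constants independent of $\beta$. The tubes lie in $\widehat Q$.*

*Proof of Theorem 1 from Proposition 3.* Let $\mathcal O$ be the closure of the union of the bounded components of $\mathbb R^N\setminus\overline\Omega$. It is compact and invariant, and has nonempty interior. So $\omega$ attains a positive maximum over $\mathcal O$ on a compact set $Z\subset\Pi$.

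Since $\nabla\omega\ne0$ in $\Pi$, we have $Z\subset\partial D$. On $Z$, the vector $\nabla\omega$ is a positive multiple of the unit normal $\nu$ pointing into $D$.

The level sets of $\omega$ in $\Pi$ are graphs over the $t$ variable. Hence a connected component of $Z$ is a point or a compact arc. Extend it slightly along $\partial D$ to a compact arc on which $\partial_\nu\omega>0$ and at whose endpoints $\omega<\max_{\mathcal O}\omega$. By the mean value theorem, this arc contains a subarc $\gamma$ such that the tangential derivative of $\omega$ is positive at its initial point and negative at its final point.

Choose a smooth Jordan domain in $D$ that coincides with $D$ near $\gamma$. Map the upper half-plane conformally onto it, sending $\infty$ to a point outside $\gamma$. By the Kellogg–Warschawski theorem [Po, Theorems 3.5, 3.6], the map extends smoothly to the real line with nonvanishing derivative. Its restriction to a thin rectangle is a boundary chart with $\Phi(I)=\gamma$. Then (H1) and (H2) hold with $\beta_0=\beta_1=0$.

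If $\Omega$ is an annulus, every sphere $\{|X|=r\}\subset\Omega$ contains points with $s=0$. These lie outside $\widehat Q$, so property 1 excludes radial symmetry. ∎

*Proof of Theorem 2 from Proposition 3.* Take $\Phi(x)=e^{-x_2}(\cos x_1,\sin x_1)$ and $\beta=\alpha/p$. Then
$$K=e^{-2x_2}e^{-\beta px_2},\qquad \partial_2\log\omega=-(N-2),\qquad b=-(m-1)\tan x_1+(n-1)\cot x_1,$$
where the last term is absent if $n=1$. The function $b$ changes sign from positive to negative in $(0,\frac\pi2)$ if $n\ge2$, and in $(-\frac\pi2,\frac\pi2)$ if $n=1$. So (H1) and (H2) hold. Nonradiality follows as before. ∎

The rest of the paper proves Proposition 3. Throughout, $p$ is large and
$$\tau=p^{-1/2}.$$
Constants $c,C$ and all $O(\cdot)$ and $o(1)$ terms are uniform in $\beta$, in $k\le\sqrt p$, and in the admissible configurations defined in Section 4. A quantity is *negligible* if it is $O(e^{-cp})$ for some $c>0$. Multiplication by a fixed power of $p$ preserves negligibility.

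Let $\mathcal H$ be the invariant subspace of $H_0^1(\Omega)$, with $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. The planar Sobolev inequality gives
$$\|v\|_{L^r(Q)}\le Cr\|v\|\qquad(v\in\mathcal H,\ 2\le r<\infty). \tag{1}$$

## 3. The radial profile

Let $z$ be the radial solution in $\mathbb R^2$ of
$$-\Delta z=(1+z/p)_+^p,\qquad z(0)=0.$$
Put $V=1+z/p$ and $M(r)=-rz'(r)=\int_0^r\varrho V_+^p\,d\varrho$. As $p\to\infty$, $z$ converges in $C^1_{\rm loc}$ to $z_\infty=-2\log(1+r^2/8)$, which solves $-\Delta z_\infty=e^{z_\infty}$.

The function $M$ is nondecreasing, and $-rz_\infty'\to4$ as $r\to\infty$. Hence $M\ge7/2$ outside a fixed disc, and
$$V_+^{p-1}\le e^{(p-1)z/p}\le C(1+r)^{-3}. \tag{2}$$

Define $R$ by $V(R)=1/5$, and let $\mathbb D_R=\{|x|<R\}$. Then $R\to\infty$. By (2) and dominated convergence,
$$M(R)\to4,\qquad \int_{\mathbb D_R}V^{p+1}\to8\pi,\qquad p\int_{\mathbb D_R}|\nabla V|^2=\int_{\mathbb D_R}V^p\big(V-\tfrac15\big)\to\frac{32\pi}5. \tag{3}$$
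Also $0\le M(R)-M(r)\le C/(1+r)$ for $r\le R$. Therefore $\frac45p=-z(R)=M(R)\log R+O(1)$. Put
$$\kappa=\frac{M(R)}p=\frac{4+o(1)}p,\qquad \ell=\log R+\frac1{5\kappa}=\Big(\frac14+o(1)\Big)p .$$

We now **redefine** $V(r)=\kappa(\ell-\log r)$ for $r\ge R$. Then $V\in C^{1,1}_{\rm loc}(\mathbb R^2)$, $r|V'|\le\kappa$, and
$$-\Delta V=p^{-1}V^p\,\mathbf 1_{\mathbb D_R}.$$

**Lemma 4.** *For large $p$, suppose $\varphi\in H^1(\mathbb D_R)$ satisfies*
$$\int_{\mathbb D_R}V^{p-1}\varphi=0,\qquad \int_{\mathbb D_R}V^{p-1}\varphi\,\nabla V=0.$$
*Then*
$$\int_{\mathbb D_R}|\nabla\varphi|^2\ge\Big(1+\frac1p\Big)\int_{\mathbb D_R}V^{p-1}\varphi^2 .$$

*Proof.* Split $\varphi$ into its radial part and a part with zero circular means. The splitting is orthogonal for both quadratic forms, and each part satisfies the constraints. We treat the parts separately.

*Radial part.* The best constant is the first positive eigenvalue $\lambda$ of
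$$-(r\varphi')'=\lambda rV^{p-1}\varphi,\qquad\varphi'(0)=\varphi'(R)=0.$$
Its eigenfunction changes sign exactly once, and we may take $\varphi(0)>0>\varphi(R)$. Then $\psi=-r\varphi'$ vanishes at both endpoints, and first increases and then decreases. So $\psi>0$ in $(0,R)$.

Let $A=r^2V^p$. We have
$$A'=rV^{p-1}(2V-M),\qquad -(2V-M)'=\frac{A+2M/p}r .$$
Also $2M\ge A$, because $V$ decreases. Two integrations by parts give
$$\lambda\int_0^R\frac{\psi A}r=-\lambda\varphi(R)A(R)+\int_0^R\psi'(2V-M)\ \ge\ \int_0^R\frac{\psi\,(A+2M/p)}r\ \ge\ \Big(1+\frac1p\Big)\int_0^R\frac{\psi A}r .$$
Thus $\lambda\ge1+1/p$.

*Zero circular means.* We show that the inequality holds with constant $2$. Otherwise, along a sequence $p\to\infty$, there are such functions $\varphi_p$ satisfying the constraints, with $\int V^{p-1}\varphi_p^2=1$ and $\int|\nabla\varphi_p|^2\le2$.

Wirtinger's inequality gives $\int\varphi_p^2/r^2\le2$. By (2), $\int_{T<r<R}V^{p-1}\varphi_p^2\le C/T$. Since $p\nabla V$ is uniformly bounded, a subsequence converges weakly in $H^1_{\rm loc}(\mathbb R^2)$ to a function $\varphi$ with zero circular means and
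$$\int e^{z_\infty}\varphi^2=1,\qquad\int|\nabla\varphi|^2\le2,\qquad\int e^{z_\infty}\varphi\,\nabla z_\infty=0 .$$

The metric $e^{z_\infty}|dx|^2$ is that of the round sphere of area $8\pi$, whose distinct eigenvalues are $0,1,3,\dots$. The first two eigenspaces are spanned by $1$, $\frac{8-r^2}{8+r^2}$, $\partial_1z_\infty$ and $\partial_2z_\infty$. A point has zero capacity, so $\varphi$ belongs to $H^1$ of the sphere. It is orthogonal to these four functions. Hence $\int|\nabla\varphi|^2\ge3$, a contradiction. ∎

## 4. The approximate solution

By (H2), there are constants $0<g_-\le g_+$ such that $g:=\partial_2\log\omega+2\beta$ lies in $[g_-,g_+]$ on $I$. Put
$$h_-=2/g_+,\qquad h_+=8/g_-.$$
A configuration $\xi=(\xi_1,\dots,\xi_k)$, with $1\le k\le\sqrt p$, is *admissible* if
$$p\xi_i=(y_i,h_i),\qquad y_i/p\in[x_-,x_+],\qquad h_i\in[h_-,h_+],\qquad y_{i+1}-y_i\ge h_+ .$$

Let $D_i$ and $D_i'$ be the discs centred at $\xi_i$ with radii $\rho=h_-/(4p)$ and $\rho/2$. Fix $\chi\in C^\infty(\overline Q)$ equal to $1$ near $I$ and to $0$ near the top and lateral sides. The discs $D_i$ are disjoint and lie in $Q\cap\{\chi=1\}$. Functions containing a factor $\chi$ are extended by zero to invariant functions on $\Omega$.

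Let a bar denote reflection in $\{x_2=0\}$, and put
$$G_j(x)=\log\frac{|x-\bar\xi_j|}{|x-\xi_j|}=\frac12\log\Big(1+\frac{4x_2h_j/p}{|x-\xi_j|^2}\Big),\qquad |\nabla G_j|=\frac{2h_j/p}{|x-\xi_j||x-\bar\xi_j|}.$$
For $x\in D_i$ and $j\neq i$ we have $|x-\xi_j|\ge c|i-j|/p$. Consequently
$$0\le G_j\le C\ \text{ in }Q\setminus D_j',\qquad |x-\xi_j||\nabla G_j|\le2,\qquad \sum_{j\ne i}\big(G_j+p^{-1}|\nabla G_j|\big)\le C\ \text{ in }D_i. \tag{4}$$

Set $\omega_i=\omega(\xi_i)$ and $K_i=K(\xi_i)$; both lie in $[c,C]$. Set also $\theta_i=(\omega_i/\omega)^{1/2}$ and $q=\Delta\sqrt\omega/\sqrt\omega$. Then
$$-\operatorname{div}\big(\omega\nabla(\theta_iv)\big)=\omega\theta_i(-\Delta v+qv). \tag{5}$$

Define $S_i\in\mathcal H$ by
$$\langle S_i,\psi\rangle=\int_Q\omega\theta_i\big(2\nabla\chi\cdot\nabla G_i+G_i\Delta\chi-q\chi G_i\big)\psi\qquad(\psi\in\mathcal H).$$
This is a Poisson problem in $\Omega$ whose right side is bounded in $L^{2N}(\Omega)$. Hence $\|S_i\|_{C^1(\overline\Omega)}\le C$.

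For amplitudes $\mu_i>0$, define
$$\varepsilon_i=(pK_i\mu_i^{p-1})^{-1/2},\qquad \sigma_i=\varepsilon_iR,\qquad B_i=\{|x-\xi_i|<\sigma_i\},$$
$$U_i=\mu_iV\Big(\frac{x-\xi_i}{\varepsilon_i}\Big),\qquad P_i=U_i+\kappa\mu_i\big(\log|x-\bar\xi_i|-\ell-\log\varepsilon_i\big).$$
Then $-\Delta P_i=K_iU_i^p\mathbf 1_{B_i}$ in $Q$, and $P_i=\kappa\mu_iG_i$ outside $B_i$. The approximate solution is
$$W=\sum_{i=1}^k\big(\chi\theta_iP_i+\kappa\mu_iS_i\big).$$

**Choice of amplitudes.** Let $A_{ii}=S_i(\xi_i)$, and $A_{ij}=(\theta_jG_j+S_j)(\xi_i)$ for $j\ne i$. Since $S_j$ vanishes on $\partial\Omega$, we have $S_j(\xi_i)=O(1/p)$. With (4), this gives $\sum_j|A_{ij}|\le C$. We impose
$$\mu_i\big(\log(2h_i/p)-\ell-\log\varepsilon_i\big)+\sum_jA_{ij}\mu_j=0. \tag{6}$$

Write $\mu_i=\mu_*e^{v_i}$, where $\mu_*=e^{2\ell/(p-1)}\to\sqrt e$. Then (6) becomes
$$v_i=-\frac2{p-1}\Big[\log\big(2h_i\sqrt{K_i/p}\big)+\sum_jA_{ij}e^{v_j-v_i}\Big].$$
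The right side is a contraction of $\{\max_i|v_i|\le1\}$. So there is a solution, continuous in $\xi$, and
$$\mu_i=\mu_*+O\Big(\frac{\log p}p\Big),\qquad \ell+\log\varepsilon_i=O(\log p),\qquad \sigma_i=e^{-(1/20+o(1))p}. \tag{7}$$

In particular, $\sigma_i$ is negligible, $B_i\subset D_i'$, and $W\in\mathcal H$. By (5),
$$\langle W,\psi\rangle=\sum_i\int_{B_i}\omega\theta_i\big[K_iU_i^p+q(P_i-\kappa\mu_iG_i)\big]\psi. \tag{8}$$
The second term in the bracket is $O(1+|\log|x-\xi_i||)$, so it is negligible in $L^2(B_i)$.

**Lemma 5.** *The following estimates hold.*

* (a) *$|\nabla(W-U_i)|\le C$ and $|W-U_i|\le C|x-\xi_i|$ in $D_i$.*
* (b) *$|W|\le C\tau$ in $\Omega\setminus\bigcup\widehat{D_i'}$, and $|W|\le2/5$ in $\Omega\setminus\bigcup\widehat{B_i}$.*
* (c) *In $B_i$, the ratios $\omega/\omega_i$, $K/K_i$ and $(W/U_i)^r$, $0\le r\le p+1$, differ negligibly from $1$.*
* (d) *$\int_{B_i}K_iU_i^{p+1}=\mu_i^2p^{-1}\int_{\mathbb D_R}V^{p+1}=(8\pi e+o(1))/p$, and $\|W\|_{L^{p+1}(Q)}\le1$.*

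*Proof.* In $D_i$,
$$W-\theta_iU_i=\kappa\mu_i\theta_i\big(\log|x-\bar\xi_i|-\ell-\log\varepsilon_i\big)+\kappa\sum_{j\ne i}\mu_j\theta_jG_j+\kappa\sum_j\mu_jS_j .$$
This vanishes at $\xi_i$ by (6), and has bounded gradient by (4) and (7). Also $|U_i|\le C$ and $|x-\xi_i||\nabla U_i|\le C$ in $D_i$. So $(\theta_i-1)U_i$ has bounded gradient too. This proves (a).

Outside the sets $\widehat{D_i'}$, (4) gives $|W|\le C\kappa k\le C\tau$. In $D_i\setminus B_i$ we have $-o(1)\le U_i\le\mu_i/5$, and $\sqrt e/5<2/5$. With (a), this proves (b).

Part (c) follows from (a), from $U_i\ge\mu_i/5$ in $B_i$, and from $|\nabla\log K|\le Cp$.

The first statement in (d) follows by scaling and (3). Then (b) and (c) give $\int_Q|W|^{p+1}\le Ck/p+C(2/5)^p\le1$. ∎

## 5. Reduction to finitely many equations

We truncate the nonlinearity outside the chart:
$$f(X,v)=\begin{cases}v_+^p,&X\in\widehat Q,\\ \min\{v_+,\frac12\}^p,&X\notin\widehat Q.\end{cases}$$
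The truncation is removed in Section 8. Put
$$Y_i=pK_iU_i^{p-1}\mathbf 1_{B_i}=\varepsilon_i^{-2}V^{p-1}\Big(\frac{x-\xi_i}{\varepsilon_i}\Big)\mathbf 1_{B_i},\qquad Z_{il}=Y_i\,\partial_lU_i\quad(l=1,2).$$

**Lemma 6.** *For each admissible $\xi$ there are $\phi\in\mathcal H$ and numbers $c_{il}$ such that $u=W+\phi$ satisfies*
$$\langle u,\psi\rangle=\int_\Omega af(X,u)\psi\,dX+\sum_{i,l}c_{il}\int_QZ_{il}\psi\,dx\qquad(\psi\in\mathcal H). \tag{9}$$
*The norm $\|\phi\|$ is negligible, and $\xi\mapsto u\in\mathcal H$ is continuous.*

*Proof.* **Linear estimate.** Define
$$\mathcal X=\Big\{\phi\in\mathcal H:\int_QZ_{il}\phi=0\ \ \forall i,l\Big\},\qquad \mathcal L(\phi,\psi)=\langle\phi,\psi\rangle-\sum_i\omega_i\int_QY_i\phi\psi .$$

Let $\mathcal X_+$ consist of those $\phi\in\mathcal X$ with $\int_Q Y_i\phi=0$ for all $i$. For such $\phi$, Lemma 4, rescaled to $B_i$, and Lemma 5(c) give
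$$\omega_i\int_QY_i\phi^2\le\Big(1-\frac1{2p}\Big)\int_{B_i}\omega|\nabla\phi|^2 .$$
The discs are disjoint, so $\mathcal L(\phi,\phi)\ge\|\phi\|^2/(2p)$ on $\mathcal X_+$.

Let $\mathcal X_-$ be the span of the functions $\psi_i=(U_i-\mu_i/5)\mathbf 1_{B_i}$. They lie in $\mathcal X$ by radial symmetry, and have disjoint supports. We have $\|\psi_i\|^2=O(1/p)$ by (3), whereas $\omega_i\int Y_i\psi_i^2\ge c$. So $\mathcal L(\phi,\phi)\le-\|\phi\|^2$ on $\mathcal X_-$.

Since $\int Y_i\psi_i>0$, we have the direct sum $\mathcal X=\mathcal X_+\oplus\mathcal X_-$. For $\phi=\phi_++\phi_-$ and $\phi^*=\phi_+-\phi_-$,
$$\mathcal L(\phi,\phi^*)\ge\frac{\|\phi_+\|^2+\|\phi_-\|^2}{2p}\ge\frac{\|\phi\|\,\|\phi^*\|}{2p}.$$
Thus the self-adjoint operator representing $\mathcal L$ on $\mathcal X$ has an inverse of norm at most $2p$.

**Nonlinear estimate.** Define $\mathcal N:\mathcal H\to\mathcal H$ by
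$$\langle\mathcal N(\phi),\psi\rangle=\int_\Omega af(X,W+\phi)\psi-\langle W,\psi\rangle-\sum_i\omega_i\int_QY_i\phi\psi .$$
By Lemma 5(b)–(d), the two norms
$$\Big\|\omega KW_+^p-\sum_i\omega\theta_iK_iU_i^p\mathbf 1_{B_i}\Big\|_{L^{\frac{p+1}p}(Q)},\qquad \Big\|p\omega KW_+^{p-1}-\sum_i\omega_iY_i\Big\|_{L^{\frac{p+1}{p-1}}(Q)} \tag{10}$$
are negligible. Outside $\widehat Q$, both $f$ and its Lipschitz constant in $v$ are negligible. By (1), (8) and (10), $\|\mathcal N(0)\|$ is negligible.

Suppose $\|\phi\|\le p^{-10}$. Then $\|\phi\|_{L^{p+1}(Q)}\le Cp^{-9}$. Hölder's inequality and Lemma 5(d) give
$$\big\|p(W+\phi)_+^{p-1}-pW_+^{p-1}\big\|_{L^{\frac{p+1}{p-1}}(Q)}\le Cp^2(1+Cp^{-9})^{p-2}p^{-9}\le Cp^{-7}.$$
Combine this with (10) and apply (1) twice. It follows that $\mathcal N$ has Lipschitz constant at most $Cp^{-5}$ on the ball $\{\|\phi\|\le p^{-10}\}$.

**Fixed point.** Let $\mathsf P$ be the orthogonal projection onto $\mathcal X$, and let $\mathsf L$ represent $\mathcal L$ on $\mathcal H$. The map
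$$\phi\mapsto(\mathsf{PLP}+\mathrm{Id}-\mathsf P)^{-1}\mathsf P\mathcal N(\phi)$$
is a contraction of that ball, with values in $\mathcal X$. Its fixed point satisfies $\|\phi\|\le4p\|\mathcal N(0)\|$, and $\langle u,\psi\rangle=\int af(X,u)\psi$ for all $\psi\in\mathcal X$. This is (9).

For fixed $p$, the functions $W\in\mathcal H$ and $Y_i,Z_{il}\in L^2(Q)$ depend continuously on $\xi$, and the $Z_{il}$ are linearly independent. So $\mathsf P$ and $\mathsf L$ are norm-continuous in $\xi$. The contraction, and hence its fixed point, depend continuously on $\xi$. ∎

## 6. The reduced equations

Fix a smooth radial function $0\le\eta\le1$, compactly supported in the unit disc and equal to $1$ on $\{|x|\le\frac12\}$. Let $\eta_i=\eta((x-\xi_i)/\rho)$. With
$$\mathcal T(v)=\tfrac12|\nabla v|^2\,\mathrm{Id}-\nabla v\otimes\nabla v,$$
define
$$\mathcal F_i(v)=\frac12\int_Q\eta_i|\nabla v|^2\nabla\omega+\int_Q\omega\,\mathcal T(v)\nabla\eta_i-\frac1{p+1}\int_Qv_+^{p+1}\nabla(\omega K\eta_i). \tag{11}$$
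For the function $u$ of Lemma 6, set
$$F_i(\xi)=\frac{\mathcal F_i(u)}{2\pi p\kappa^2\mu_*^2\,\omega_i}\in\mathbb R^2 .$$
This is continuous in $\xi$.

**Lemma 7.** *If $F_i(\xi)=0$, then $c_{i1}=c_{i2}=0$.*

*Proof.* By (1) and (9), $u\in W^{2,r}_{\rm loc}(Q)$ for every finite $r$. Test (9) with $\eta_i\partial_lu$ and integrate by parts. This gives
$$\mathcal F_i(u)_l=-\sum_{j=1}^2c_{ij}\int_QZ_{ij}\,\partial_lu .$$

By symmetry and scaling, the matrix $\big(\int Z_{ij}\partial_lU_i\big)_{j,l}$ is a multiple of the identity, with factor at least $c\varepsilon_i^{-2}p^{-2}$. Also $\|Z_{ij}\|_{L^2}\le C\varepsilon_i^{-2}p^{-1}$. By Lemmas 5(a) and 6, $\|\nabla(u-U_i)\|_{L^2(B_i)}$ is negligible. Hence $\big(\int Z_{ij}\partial_lu\big)_{j,l}$ is invertible. ∎

For $i<j$ and $d=y_j-y_i$, put
$$f_{ij}=\frac{4h_ih_j\,d}{\big(d^2+(h_i-h_j)^2\big)\big(d^2+(h_i+h_j)^2\big)},\qquad\text{so that}\quad cd^{-3}\le f_{ij}\le Cd^{-3}. \tag{12}$$

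**Lemma 8.** *There is a constant $C_1$ such that, for every admissible $\xi$,*
$$F_{i,1}=w_i+\sum_{j<i}f_{ji}-\sum_{j>i}f_{ij},\qquad |w_i-\gamma_i\,b(y_i/p)|\le C_1\tau, \tag{13}$$
*for some $\gamma_i\in[\frac19,\frac17]$. Moreover,*
$$F_{i,2}=\frac{g(y_i/p,0)}8-\frac1{2h_i}+O\Big(\sum_{j\ne i}|y_i-y_j|^{-2}\Big)+o(1). \tag{14}$$

*Proof.* The coefficients in (11) are $O(p)$. By (1) and Lemmas 5 and 6, $\mathcal F_i(u)-\mathcal F_i(W)$ is negligible. We evaluate the three terms of $\mathcal F_i(W)$. Below, every $o(1)$ is a scalar, and $\mathbf e_2=(0,1)$.

*First term.* By (3) and (7),
$$\int\eta_i|\nabla U_i|^2=\mu_i^2\Big[\int_{\mathbb D_R}|\nabla V|^2+2\pi\kappa^2\Big(\log\frac\rho{\sigma_i}+O(1)\Big)\Big]=\frac ep\Big(\frac{32\pi}5+\frac{8\pi}5+o(1)\Big).$$
Since $\|\nabla(W-U_i)\|_{L^2(D_i)}=O(1/p)$, we get $\int\eta_i|\nabla W|^2=(8\pi e+o(1))/p$. The first term is therefore
$$\frac{4\pi e+o(1)}p\,\nabla\omega(\xi_i)+O(p^{-2}).$$

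*Third term.* The contribution from outside $B_i$ is negligible. In $B_i$ we have $\nabla(\omega K\eta_i)=\omega K(-\beta p\,\mathbf e_2+O(1))$. By Lemma 5(c),(d), the third term, including its sign, is
$$\frac{8\pi e+o(1)}p\,\omega_i\beta\,\mathbf e_2+O(p^{-2}).$$

*Second term.* Let $\mathcal G=\sum_jG_j$. In $D_i\setminus D_i'$ we have $W=\kappa\sum_j\mu_j(\theta_jG_j+S_j)$, and
$$|\mu_j\theta_j-\mu_*|\le C\Big(\frac{\log p}p+|x-\xi_j|\Big).$$
So (4) gives, in this region,
$$|\kappa\nabla\mathcal G|\le C,\qquad|\nabla W-\kappa\mu_*\nabla\mathcal G|\le C\,\frac{k+\log p}p\le C\tau .$$
Since $\int|\nabla\eta_i|\le C/p$, the second term equals
$$\omega_i\kappa^2\mu_*^2\int\mathcal T(\mathcal G)\nabla\eta_i+O(\tau/p).$$

Write $\mathcal G=-\log|x-\xi_i|+H_i$, with $H_i$ harmonic in $D_i$. The tensor $\mathcal T(\mathcal G)$ is divergence-free in $D_i\setminus\{\xi_i\}$. On the circle $|x-\xi_i|=r$, with outer normal $\nu$,
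$$\mathcal T(\mathcal G)\nu=-\frac\nu{2r^2}+\frac{\nabla H_i}r+\mathcal T(H_i)\nu .$$
Apply the divergence theorem outside this circle and let $r\to0$. We obtain
$$\int\mathcal T(\mathcal G)\nabla\eta_i=-2\pi\nabla H_i(\xi_i)=-2\pi\Big(\frac p{2h_i}\mathbf e_2+\sum_{j\ne i}\nabla G_j(\xi_i)\Big).$$

Finally, $2\pi p\kappa^2\mu_*^2=(32\pi e+o(1))/p$. Adding the three terms gives
$$F_i=\Big(\frac18+o(1)\Big)\nabla\log\omega(\xi_i)+\Big(\frac\beta4+o(1)-\frac1{2h_i}\Big)\mathbf e_2-\frac1p\sum_{j\ne i}\nabla G_j(\xi_i)+O(\tau).$$
Direct differentiation shows that $-p^{-1}\partial_1G_j(\xi_i)$ equals $f_{ji}$ for $j<i$, and $-f_{ij}$ for $j>i$. Also $p^{-1}|\nabla G_j(\xi_i)|\le2h_+|y_i-y_j|^{-2}$. Since $\xi_i=(y_i/p,0)+O(1/p)$, both (13) and (14) follow. ∎

## 7. Solving the reduced equations

Equation (13) describes particles on a line with repulsive pair forces $f_{ij}$ and external forces $w_i$. We first solve it with walls and a minimal spacing. We then show that none of these constraints is active.

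**Lemma 9.** *If $\delta>0$ is small, $p$ is large and $1\le k\le\delta/\tau$, there is an admissible $\xi$ with $F_i(\xi)=0$ for all $i$. Moreover $\omega_i=\omega_*(1+O(\tau))$, where $\omega_*\in[c,C]$ is independent of $i$ and $k$.*

*Proof.* **Step 1: the constraints.** The choice of $h_\pm$ gives
$$\frac g8-\frac1{2h_-}\le-\frac{g_+}8,\qquad \frac g8-\frac1{2h_+}\ge\frac{g_-}{16}.$$
By (14), we can fix $L\ge h_+$ such that, for large $p$, whenever all gaps $d_j=y_{j+1}-y_j$ are at least $L$,
$$F_{i,2}<0\ \text{ if }h_i=h_-,\qquad F_{i,2}>0\ \text{ if }h_i=h_+. \tag{15}$$

Let $\Lambda=18(C_1+1)$. Let $y_-/p$ be the last point of $[x_-,x_+]$ at which $b=\Lambda\tau$. Let $y_+/p$ be the first subsequent point at which $b=-\Lambda\tau$. These points exist for large $p$ by (H2), and $|b|\le\Lambda\tau$ between them. In particular, if $y_i\in[y_-,y_+]$, then $\omega_i=\omega_*(1+O(\tau))$ with $\omega_*=\omega(y_-/p,0)$.

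Put $c_1=\Lambda/(2\operatorname{Lip}b)$. Since $p\tau=1/\tau$, we have $y_+-y_-\ge4c_1/\tau$. Consider the disjoint intervals
$$J_-=[y_-,\,y_-+c_1/\tau],\qquad J_+=[y_+-c_1/\tau,\,y_+].$$
On $J_-$ we have $b(y/p)\ge\Lambda\tau/2$, and on $J_+$ we have $b(y/p)\le-\Lambda\tau/2$. So for $y_i\in[y_-,y_+]$, (13) gives
$$|w_i|\le C_2\tau,\qquad w_i\ge\tau\ \text{ if }y_i\in J_-,\qquad w_i\le-\tau\ \text{ if }y_i\in J_+. \tag{16}$$

Take $\delta\le\min\{1,c_1/L\}$. Then the polytope
$$\mathcal Y=\{y\in\mathbb R^k:\ y_1\ge y_-,\ \ y_k\le y_+,\ \ d_j\ge L\ \text{ for }1\le j<k\}$$
is nonempty, compact and convex.

**Step 2: a constrained equilibrium.** Compose the map
$$(y,h)\mapsto(y+F_{\cdot,1},\,h-F_{\cdot,2})$$
with the nearest-point projection onto $\mathcal Y\times[h_-,h_+]^k$. By Brouwer's theorem, the composition has a fixed point. By (15), each $h_i$ lies in $(h_-,h_+)$ at this point, and so $F_{i,2}=0$.

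The vector $F_{\cdot,1}$ lies in the outer normal cone of $\mathcal Y$ at $y$. Hence there are $\pi_0,\dots,\pi_k\ge0$ with
$$F_{i,1}=\pi_i-\pi_{i-1}.$$
Here $\pi_0=0$ unless $y_1=y_-$, and $\pi_k=0$ unless $y_k=y_+$. For $1\le j<k$, $\pi_j=0$ unless $d_j=L$.

Define the *pressures*
$$T_j=\pi_j+\sum_{i\le j<l}f_{il}\ \ge0\qquad(0\le j\le k).$$
Then $T_0=\pi_0$ and $T_k=\pi_k$. By (12) and (13),
$$T_j-T_{j-1}=w_j\quad(1\le j\le k),\qquad T_j\ge c\,d_j^{-3}\quad(1\le j<k). \tag{17}$$

**Step 3: a gap estimate.** Suppose $1\le j<k$ and $y_{j+1},\dots,y_k\in J_+$. We claim that
$$d_j\le L+C\big((k-j)\tau\big)^{-1/3}. \tag{18}$$

By (16) and (17), $T_j\ge(k-j)\tau\geq\tau$, and $T_l\le T_j$ for $l\ge j$. For $1\le s\le j$,
$$T_{j-s}\le T_j+C_2s\tau\le(1+C_2s)T_j .$$
Put $\lambda=T_j^{-1/3}$. The inequality in (17) now gives $d_l\ge c\lambda$ for $j<l<k$, and $d_{j-s}\ge c\lambda s^{-1/3}$ for $1\le s<j$. Therefore, for all $r,s\ge0$ for which the indices exist,
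$$y_{j+1+r}-y_{j-s}\ge d_j+c\lambda\,(r+s^{2/3}).$$

If $d_j=L$ or $d_j\le\lambda$, then (18) holds. Otherwise $\pi_j=0$, and (12) yields
$$1=\lambda^3T_j\le C\sum_{r,s\ge0}\Big(\frac{d_j}\lambda+r+s^{2/3}\Big)^{-3}\le C\sum_{s\ge0}\Big(\frac{d_j}\lambda+s^{2/3}\Big)^{-2}\le C\Big(\frac{d_j}\lambda\Big)^{-1/2}.$$
So $d_j\le C\lambda$, and (18) holds in this case too.

**Step 4: the walls are not touched.** Suppose $y_k=y_+$. If $y_{j+1},\dots,y_k\in J_+$, we may sum (18) over the gaps $d_j,\dots,d_{k-1}$. For small $\delta$ this gives
$$y_+-y_j\le kL+Ck^{2/3}\tau^{-1/3}\le\frac{\delta L+C\delta^{2/3}}\tau\le\frac{c_1}\tau .$$
Thus $y_j\in J_+$. By downward induction, all the $y_i$ lie in $J_+$.

Then $y_1>y_-$, so $T_0=0$. But (16) and (17) give $T_0\ge k\tau>0$, a contradiction. Hence $y_k<y_+$. The same argument with the order reversed gives $y_1>y_-$. So $\pi_0=\pi_k=0$.

**Step 5: the gaps exceed $L$.** Now $T_0=0$, so $T_j\le C_2k\tau\le C_2\delta$ for all $j$. By (17), $d_j\ge c\delta^{-1/3}>L$ when $\delta$ is small. Hence all the $\pi_j$ vanish, and $F_{i,1}=0$ for every $i$. ∎

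## 8. Proof of Proposition 3

Take $\xi$ from Lemma 9 and $u=W+\phi$ from Lemma 6. By Lemma 7, all the $c_{il}$ vanish. Averaging test functions over $\Gamma$ shows that $u$ is a weak solution of
$$-\Delta u=af(X,u)\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega).$$
By (1), the right side lies in $L^r(\Omega)$ for every finite $r$. Hence $u\in W^{2,r}(\Omega)$ for every finite $r$, and $u\in C^1(\overline\Omega)$. The maximum principle gives $u\ge0$.

**Removing the truncation.** Let $\Omega'$ be $\Omega$ minus the closures of the sets $\widehat{D_i'}$. By (8), $W$ is harmonic in $\Omega'$. So $-\Delta\phi=af(X,u)$ there. By Lemma 5(b) and (1),
$$\|u\|_{L^{Np}(Q\setminus\bigcup D_i')}\le C\tau+Cp\|\phi\|\le\tfrac12 .$$
Together with $f\le2^{-p}$ outside $\widehat Q$, this gives $\|af(X,u)\|_{L^N(\Omega')}\le C2^{-p}$.

For a small fixed $c$, a ball of radius $c/p$ centred in $\Omega\setminus\bigcup\widehat{D_i}$ does not meet any $\widehat{D_i'}$. Apply the interior and boundary local maximum estimates [GT, Theorems 8.17, 8.25] to $\pm\phi$ on these balls. We obtain
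$$\sup_{\Omega\setminus\bigcup\widehat{D_i}}|\phi|\le C\big(p^{N/2}\|\phi\|_{L^2(\Omega)}+2^{-p}\big),$$
which is negligible.

So $u\le C\tau<\frac12$ outside the tubes $\widehat{D_i}$, and in particular outside $\widehat Q$. Therefore $f(X,u)=u^p$ throughout $\Omega$. Schauder theory gives $u\in C^2(\overline\Omega)$.

**Property 1.** The bound outside the tubes has just been proved. By Lemma 5(c),(d),
$$\|u\|_{L^{p+1}(B_i)}\ge(c/p)^{1/(p+1)}-Cp\|\phi\|=1-o(1).$$
Since $|B_i|\le1$, we get $\sup_{B_i}u>\frac12$. The strong maximum principle now gives $u>0$ in $\Omega$. Thus $u_{p,k}:=u$ solves (P) and has property 1.

**Property 2.** Take $\psi=W$ in (8), and use Lemmas 5 and 6. Up to a negligible error,
$$\|u\|^2=\frac1p\Big(\int_{\mathbb D_R}V^{p+1}\Big)\sum_i\omega_i\mu_i^2 .$$
Put
$$E_p=\frac{\omega_*\mu_*^2}{p}\int_{\mathbb D_R}V^{p+1}.$$
This is comparable to $1/p$ and independent of $k$. By (7) and Lemma 9,
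$$\big|\,\|u\|^2-kE_p\big|\le Ck\tau E_p\le C\delta E_p ,$$
with $C$ independent of $\delta$. Decrease $\delta$ so that $C\delta\le\frac14$. This proves Proposition 3, and with it Theorems 1 and 2. ∎
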